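\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\weakarrow}{\overset{d}{\Longrightarrow}}

\begin{document}

\title[A short proof for epidemics on critical graphs]{A short proof of the scaling limit for epidemics on critical heavy-tailed random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clancy proved that, on the largest components of a critical configuration model with i.i.d.\ power-law degrees, the rescaled daily number of infections in a discrete SIR epidemic converges to the Lamperti transform of an excursion of a tilted stable process. The delicate point is that a large outbreak must not linger at microscopic size before it takes off. The original proof deduces this from the Gromov--Hausdorff--Prokhorov scaling limit of the components. We deduce it from the maximal inequality for non-negative supermartingales. The only scaling limits we quote are Joseph's, for the degree walk and for the component sizes, and neither involves distances in the graph.
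\end{abstract}

\maketitle

\section{Introduction}

An infection appears on day $0$ at one vertex of a graph. A vertex infected on one day infects all its susceptible neighbors on the next day, and is immune from then on. In this susceptible-infected-recovered (SIR) epidemic, the vertices infected on day $h$ are those at distance $h$ from the source. The daily number of infections is therefore the \emph{height profile} of a rooted component of the graph.

Clancy \cite[Theorem 1]{Clancy} found the scaling limit of this profile for the largest components of a critical random graph with heavy-tailed degrees. We give a new and more elementary proof of that theorem.

\subsection{The weak convergence result}

Fix $\alpha\in(1,2)$. Let $\nu$ be the law of a random variable $\xi\in\{1,2,\dots\}$ with
\begin{equation}\label{eqn:nu}
\lim_{k\to\infty}k^{\alpha+2}\nu(k)=c\in(0,\infty),\qquad \E[\xi]=\delta\in(1,2),\qquad \E[\xi^2]=2\E[\xi].
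\end{equation}
Take independent copies $\xi_1,\dots,\xi_n$ of $\xi$. Give vertex $v$ a total of $d_v=\xi_v$ half-edges, except that $d_n=\xi_n+1$ when $\sum_v\xi_v$ is odd. A uniform pairing of the half-edges produces the configuration model $M_n(\nu)$.

Let $G_n^1,G_n^2,\dots$ be its components, listed by decreasing number of vertices. Independently in each $G_n^i$, choose a root $\rho_n^i$ with probability proportional to degree, and put
\[
Z_{n,i}(h)=\#\{v\in G_n^i:\dist(\rho_n^i,v)=h\}.
\]
Once the components are exhausted, the list continues with one-vertex graphs. The scales for the width, the duration and the size of an outbreak are
\begin{equation}\label{eqn:scales}
b=n^{\frac1{\alpha+1}},\qquad a=n^{\frac{\alpha-1}{\alpha+1}},\qquad m=n^{\frac{\alpha}{\alpha+1}},\qquad\text{so that}\quad ab=m,\quad mb=n.
\end{equation}

The limit is built from the excursions $\tilde e_1,\tilde e_2,\dots$ of a tilted stable process, defined in Section \ref{sec:levy}. Given an excursion $e$, consider the equation
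\begin{equation}\label{eqn:lamperti}
Z(t)=e(C(t)),\qquad C(t)=\int_0^tZ(s)\,ds,\qquad \inf\{t>0:C(t)>0\}=0.
\end{equation}
We write $\D$ for the space of c\`adl\`ag functions on $\R_+$ with the Skorokhod $J_1$ topology.

\begin{thm}[Clancy]\label{thm:main}
Assume \eqref{eqn:nu}. Almost surely, for each $i$, equation \eqref{eqn:lamperti} with $e=\tilde e_i$ has a unique c\`adl\`ag solution $Z_i$. In the product topology on $\D^\infty$,
\[
\Big(\big(b^{-1}Z_{n,i}(\fl{at});t\ge0\big);i\ge1\Big)\weakarrow(Z_i;i\ge1).
\]
\end{thm}

The same limit holds when $M_n(\nu)$ is conditioned to be simple. This is deduced in the Appendix.

\subsection{Relation to other works and proof structure}

A height profile solves a discrete version of \eqref{eqn:lamperti}, driven by a breadth-first walk. Convergence of the walk is not enough for convergence of the profile. Since $e(0)=0$, the first two conditions in \eqref{eqn:lamperti} also admit solutions that wait at zero for an arbitrary time, and such a delay has to be excluded.

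Kersting \cite{Kersting} isolated this problem for conditioned Galton--Watson trees and solved it with size-biased trees. Angtuncio and Uribe Bravo \cite{AUB} solved it for trees with given degrees by cutting and regrafting subtrees. For $M_n(\nu)$, Clancy \cite{Clancy} excludes the delay using the theorem of Conchon-Kerjan and Goldschmidt \cite{CKG} that the components converge as measured metric spaces. That route requires height processes, continuum trees, the limiting positions of the surplus edges, and a coupling of the depth-first and breadth-first explorations.

We replace these by a first moment estimate. Let $Q$ be the reflected breadth-first walk. Up to a bounded factor and a logarithmic error, the number of generations explored in a time interval is at most the sum of $1/Q(k)$ over that interval. The walk is a supermartingale, so its chance of climbing from $Q(k)$ to a level of order $b$ before returning to zero is $O(Q(k)/b)$. \emph{The two factors of $Q(k)$ cancel.} Each step therefore contributes $O(1/b)$ generations, in expectation, to the early phase of a large outbreak, however small $Q(k)$ is. Only a small fraction of the first $O(m)$ steps have $Q(k)\ll b$. Hence the early phase lasts a small fraction of $m/b=a$ generations.

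The bound on height by a sum of reciprocals is due to Addario-Berry \cite{AB}, who combines it with exit probabilities and a multiscale decomposition to bound the heights of Galton--Watson trees. Exploration walks for critical graphs go back to Aldous \cite{Aldous}, and Nachmias and Peres \cite{NP} analyze them by optional stopping. The exponential clocks of Lemma \ref{lem:super} are used in \cite{Aldous,Joseph}. What we believe to be new is the use of the cancellation above to exclude the delay (Proposition \ref{prop:key}).

Section \ref{sec:general} states a deterministic criterion for convergence of profiles. It is proved in Section \ref{sec:proofgeneral}, after the preliminaries of Section \ref{sec:prelim}. Section \ref{sec:config} verifies the criterion for the configuration model.

\section{A General Convergence Result}\label{sec:general}

Consider a finite rooted forest whose vertices $v_1,v_2,\dots$ are listed in \emph{breadth-first order}. By this we mean that each tree occupies a block $(\sigma,\tau]$ of consecutive indices, and that the distance $H(k)$ from $v_k$ to its root is non-decreasing on each block. For $k\ge0$ let
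\[
Y(k)=\#\{j>k:\text{the parent of $v_j$ is one of }v_1,\dots,v_k\}.
\]
Then $Y(k+1)\ge Y(k)-1$. For a block $(\sigma,\tau]$, the sequence $Y$ vanishes at $\sigma$ and $\tau$ and is positive in between. If $Z$ is the height profile of the corresponding tree and $C(h)=Z(0)+\dots+Z(h)$, then
\begin{equation}\label{eqn:discrete}
Z(h+1)=Y(\sigma+C(h)),\qquad h\ge0.
\end{equation}

We call $(\ell,r)$ a \emph{regular excursion interval} of a non-negative $R\in\D$ if $R(t)$ and $R(t-)$ are both zero for $t\in\{\ell,r\}$ and both positive for $\ell<t<r$. Here and below, $R(0-)=R(0)$. The next result is a pathwise variant of Kersting's continuity theorem \cite[Theorem 4]{Kersting}.

\begin{thm}\label{thm:general}
Let $a,b,m$ be as in \eqref{eqn:scales}. For each $n$ in an infinite set, take a forest in breadth-first order and one of its trees, with block $(\sigma_n,\tau_n]$ and profile $Z_n$. Suppose that
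\begin{enumerate}
\item $b^{-1}Y_n(\fl{m\,\cdot})\to R$ in $\D$;
\item $\sigma_n/m\to\ell$ and $\tau_n/m\to r$, where $(\ell,r)$ is a regular excursion interval of $R$;
\item $\displaystyle\lim_{s\downarrow\ell}\,\limsup_{n\to\infty}\frac1a\sum_{\sigma_n<k\le ms}\frac1{Y_n(k)}=0$.
\end{enumerate}
Then \eqref{eqn:lamperti} with $e(u)=R((\ell+u)\wedge r)$ has a unique c\`adl\`ag solution $Z$, and $b^{-1}Z_n(\fl{a\,\cdot})\to Z$ in $\D$.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\subsection{The tilted stable process and its excursions}\label{sec:levy}

Let $X$ be the spectrally positive stable process with
\[
\E[e^{-\lambda X(t)}]=e^{At\lambda^\alpha},\qquad A=\frac{c\,\Gamma(2-\alpha)}{\delta\alpha(\alpha-1)}.
\]
Let $\tilde X$ be the process whose law on each $[0,t]$ has density
\[
\exp\Big(-\frac1\delta\int_0^ts\,dX(s)-\frac{At^{\alpha+1}}{(\alpha+1)\delta^\alpha}\Big)
\]
with respect to that of $X$. Put $\tilde I(t)=\inf_{s\le t}\tilde X(s)$ and $\tilde R=\tilde X-\tilde I$. The maximal open intervals on which $\tilde R>0$ have square-summable lengths \cite{Joseph,CKG}. List them as $(\ell_i,r_i)$ by decreasing length $\zeta_i=r_i-\ell_i$, and set
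\[
\tilde e_i(u)=\tilde R((\ell_i+u)\wedge r_i),\qquad u\ge0.
\]

\begin{lem}\label{lem:paths}
Almost surely, the zero set of $\tilde R$ is Lebesgue-null and $\zeta_1>\zeta_2>\dots>0$. Moreover, each $(\ell_i,r_i)$ is a regular excursion interval of $\tilde R$, and $[\ell_i,r_i]$ is a maximal interval of constancy of $\tilde I$.
\end{lem}

\begin{proof}
By absolute continuity on bounded time intervals, it suffices to recall the corresponding standard facts for $X$, its infimum $I$ and $R=X-I$. The process $-I$ is a local time of $R$ at zero, and its inverse is a stable subordinator of index $1/\alpha$ \cite[Theorem VII.1]{Bertoin}. So the zero set of $R$ is null, and the excursion intervals are the intervals jumped over by the subordinator. There are infinitely many of these in $[0,1]$, no two have the same length, and their closures are maximal intervals of constancy of $I$.

Since $X$ has no negative jumps, $R(t)=0$ implies $R(t-)=0$. Conversely, by the compensation formula, $X$ does not jump on the predictable null set $\{t:R(t-)=0\}$. This gives regularity.
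\end{proof}

\subsection{Lamperti transform}

\begin{lem}\label{lem:lamperti}
Let $e\in\D$ vanish on $\{0\}\cup[\zeta,\infty)$ and be bounded below by a positive constant on each compact subset of $(0,\zeta)$. Suppose that $\iota(u)=\int_0^udx/e(x)$ is finite for $u<\zeta$. Then the unique c\`adl\`ag solution of \eqref{eqn:lamperti} is $Z=e\circ C$, where
\[
C(t)=\Leb\{u\in(0,\zeta):\iota(u)\le t\}.
\]
The function $C$ is continuous, and strictly increasing as long as it is below $\zeta$.
\end{lem}

\begin{proof}
This $C$ is the inverse of $\iota$ until it reaches $\zeta$, if it ever does, and is constant afterwards. It is Lipschitz because $e$ is bounded, and its right derivative at each $t>0$ is $e(C(t))$. Hence it gives a solution.

Conversely, take any solution. While $0<C<\zeta$, the continuous function $\iota\circ C$ has right derivative $1$, so $\iota(C(t))=t$. Also $C$ cannot pass $\zeta$, because $e$ vanishes from there on.
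\end{proof}

\subsection{Convergence in the Skorokhod space}

We use the following sequential description of the topology.

\begin{prop}[{\cite[Proposition 3.6.5]{EK}}]\label{prop:EK}
We have $x_n\to x$ in $\D$ if and only if the following hold whenever $t_n\to t$ and $s_n\to t$ in $\R_+$:
\begin{enumerate}
\item[(a)] $|x_n(t_n)-x(t)|\wedge|x_n(t_n)-x(t-)|\to0$;
\item[(b)] if $x_n(t_n)\to x(t)$ and $s_n\ge t_n$, then $x_n(s_n)\to x(t)$;
\item[(c)] if $x_n(t_n)\to x(t-)$ and $s_n\le t_n$, then $x_n(s_n)\to x(t-)$.
\end{enumerate}
\end{prop}

Recall also that if $x_n\to x$ and $x$ has no negative jumps, then the running infima converge locally uniformly to a continuous limit. The reflected paths then converge in $\D$.

\section{Proof of the General Convergence Result}\label{sec:proofgeneral}

We start with a form of Addario-Berry's height bound \cite[Section 1.2]{AB}.

\begin{lem}\label{lem:height}
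If $j$ lies in the block $(\sigma,\tau]$, then $H(j)\le\log\tau+2\sum_{\sigma<k<j}1/Y(k)$.
\end{lem}

\begin{proof}
Let $h<H(j)$. Generation $h$ has the indices $\sigma+C(h)-p$ with $0\le p<Z(h)$. Since $Y$ drops by at most one per step, \eqref{eqn:discrete} gives $Y(\sigma+C(h)-p)\le Z(h+1)+p$. The contribution of generation $h$ to the sum is therefore at least
\[
\sum_{p=0}^{Z(h)-1}\frac1{Z(h+1)+p}\ge\log\Big(1+\frac{Z(h)}{Z(h+1)}\Big)\ge\log2+\frac12\log\frac{Z(h)}{Z(h+1)},
\]
where we used $1+x\ge2\sqrt x$. These bounds telescope to $H(j)\log2-\frac12\log Z(H(j))$, which is at least $\frac12(H(j)-\log\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Heights.} Since $\log\tau_n=o(a)$, Lemma \ref{lem:height} and assumption (3) give
\begin{equation}\label{eqn:nodelay}
\lim_{s\downarrow\ell}\,\limsup_{n\to\infty}a^{-1}H_n(\fl{ms})=0.
\end{equation}
Let $W_n(k)=Z_n(H_n(k))$ be the size of the generation of $v_k$. The weights $1/W_n(k)$ sum to one over each generation. Hence, for $\ell<s<t<r$,
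\begin{equation}\label{eqn:bulk}
\frac{H_n(\fl{mt})-H_n(\fl{ms})}a=\int_s^t\frac{b\,du}{W_n(\fl{mu})}+O(1/a)\longrightarrow\int_s^t\frac{du}{R(u)}.
\end{equation}
To justify the limit, let $k'$ be the last index of the generation before that of $v_k$. Then $W_n(k)=Y_n(k')$ by \eqref{eqn:discrete}, and
\[
0<k-k'\le W_n(k)\le\max_{j\le\tau_n}Y_n(j)=O(b)=o(m).
\]
By Proposition \ref{prop:EK}(a) and regularity, the integrand in \eqref{eqn:bulk} is uniformly bounded for large $n$, and it tends to $1/R(u)$ at each continuity point of $R$. So bounded convergence applies.

Let $s\downarrow\ell$ in \eqref{eqn:bulk} and use \eqref{eqn:nodelay}. With $\zeta=r-\ell$, we obtain
\[
a^{-1}H_n(\fl{m(\ell+u)})\longrightarrow\iota(u)=\int_0^u\frac{dx}{e(x)},\qquad 0<u<\zeta.
\]
By \eqref{eqn:nodelay} the limit is finite for small $u$, and hence for all $u<\zeta$. Lemma \ref{lem:lamperti} now provides the unique solution $(Z,C)$. As $\iota$ is strictly increasing, bounded convergence also gives
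\[
m^{-1}C_n(\fl{at})=\Leb\{x:\sigma_n<\fl{mx}\le\tau_n,\ H_n(\fl{mx})\le at\}\longrightarrow C(t).
\]
This convergence is locally uniform, because the functions are monotone and $C$ is continuous.

\emph{Profiles.} With $C_n(-1)=0$, put
\[
\phi_n(t)=m^{-1}\big(\sigma_n+C_n(\fl{at}-1)\big),\qquad\phi(t)=\ell+C(t),\qquad y_n=b^{-1}Y_n(\fl{m\,\cdot}).
\]
By \eqref{eqn:discrete}, $b^{-1}Z_n(\fl{a\,\cdot})$ differs from $y_n\circ\phi_n$ by at most $1/b$. The maps $\phi_n$ are non-decreasing and converge locally uniformly to $\phi$. We have $Z(t)=R(\phi(t))$. We also have $Z(t-)=R(\phi(t)-)$, because $\phi$ is strictly increasing until it reaches $r$, and $R$ is continuous at $\ell$ and $r$. So conditions (a)--(c) of Proposition \ref{prop:EK} for $y_n\to R$, applied to $\phi_n(t_n)$ and $\phi_n(s_n)$, are the conditions for $y_n\circ\phi_n\to Z$.
\end{proof}

\section{The Configuration Model}\label{sec:config}

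\subsection{Breadth-first construction}

Given the degrees, we reveal the pairing one step at a time. The unpaired half-edges of discovered vertices wait in a first-in first-out queue, which is initially empty.
\begin{itemize}
\item If the queue is empty, choose an undiscovered vertex with probability proportional to its degree. It is discovered as a \emph{root}, and its half-edges join the queue.
\item Otherwise, pair the first half-edge in the queue with a uniformly chosen other unpaired half-edge, and remove both. If the partner belongs to an undiscovered vertex, that vertex is discovered as a \emph{child} of the other endpoint, and its remaining half-edges join the queue. If not, the new edge is a \emph{backedge}.
\end{itemize}
Let $v_1,\dots,v_n$ be the vertices in order of discovery. This order is size-biased: each vertex is chosen among the undiscovered ones with probability proportional to its degree. Deleting the backedges leaves a forest in breadth-first order and does not change distances to the roots. Given the graph, the roots are independent and degree-biased within their components, so we take them to be the $\rho_n^i$. The $Z_{n,i}$ are then the profiles of the trees of this forest.

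Define $Y$ as in Section \ref{sec:general}, dropping the subscript $n$, and let
\[
S(k)=\sum_{j\le k}(d_{v_j}-2),\qquad Q(k)=2+S(k)-\min_{0\le j\le k}S(j).
\]
Let $N(k)$ be the number of roots among $v_1,\dots,v_k$, and let $B(k)$ be the number of half-edges at these vertices that lie in backedges. All these sequences stay constant after time $n$.

Of the half-edges at $v_1,\dots,v_k$, exactly $k-N(k)$ lead to parents and $k-N(k)+Y(k)$ lead to children. Thus
\begin{equation}\label{eqn:count}
S(k)=Y(k)-2N(k)+B(k).
\end{equation}
In particular $\min_{j\le k}S(j)\ge-2N(k)$. For $k$ in a block $(\sigma,\tau]$ we have $Y(\sigma)=0$ and $N(k)=N(\sigma)+1$, and so
\begin{equation}\label{eqn:sandwich}
Y(k)\le2+S(k)-S(\sigma)\le Q(k)\le Y(k)+B(k)+2.
\end{equation}

\subsection{The degree walk}

Let $S^\circ$ be defined like $S$, but from a size-biased ordering of $\xi_1,\dots,\xi_n$, with no parity correction. We quote the following from \cite[Section 8]{Joseph}. See also \cite{CKG}, where the limit is identified with $\tilde X$ and where (2) is stated as Theorem 2.1(ii).

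\begin{thm}[Joseph]\label{thm:joseph}
Under \eqref{eqn:nu},
\begin{enumerate}
\item $b^{-1}S^\circ(\fl{m\,\cdot})\weakarrow\tilde X$ in $\D$;
\item $m^{-1}\#G_n^i\weakarrow\zeta_i$ for each $i\ge1$.
\end{enumerate}
\end{thm}

In the next lemma it is essential that we do not condition on the degree sequence.

\begin{lem}\label{lem:super}
The walk $S^\circ$ is a supermartingale. It can be coupled with $S$ so that, for each fixed $K$, the two agree on $[0,Km]$ with probability tending to one.
\end{lem}

\begin{proof}
Let $E_1,\dots,E_n$ be standard exponential variables, independent of each other and of the $\xi_v$. Sorting the vertices by the clocks $T_v=E_v/\xi_v$ gives a size-biased order. Given all the clocks, this order is determined and the $\xi_v$ are independent, with $\P(\xi_v=j\mid T_v=t)$ proportional to $j\nu(j)e^{-jt}$. The mean of this law is
\[
\frac{\E[\xi^2e^{-t\xi}]}{\E[\xi e^{-t\xi}]}\le\frac{\E[\xi^2]}{\E[\xi]}=2,
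\]
since the derivative in $t$ of the left side is minus the variance of the same law. So, given the clocks, $S^\circ$ has independent increments with non-positive means. It is therefore a supermartingale.

To construct $S$, sort by $E_v/d_v$ instead. Only the clock of vertex $n$ can change. In both orders, vertex $n$ comes after all $v<n$ with $T_v<E_n/(\xi_n+1)$. By the law of large numbers, the proportion of such $v$ converges in law to a positive random variable. As $m=o(n)$, the two orders share their first $\fl{Km}$ terms with probability tending to one.
\end{proof}

Consequently $b^{-1}S(\fl{m\,\cdot})\weakarrow\tilde X$ and $b^{-1}Q(\fl{m\,\cdot})\weakarrow\tilde R$. A standard count then controls the error in \eqref{eqn:sandwich}.

\begin{lem}\label{lem:back}
For each fixed $K$, the variables $B(\fl{Km})$ are tight.
\end{lem}

\begin{proof}
Suppose that $k$ vertices have been discovered and the current root is $v_{\sigma+1}$. At least $k-\sigma-1$ edges of the current component have been formed, so the queue has length at most $2+S(k)-S(\sigma)\le Q(k)$. During the first $J=\fl{(K+1)m}$ steps its length is thus at most $Q^*=\max_{k\le J}Q(k)$, and $Q^*/b$ is tight.

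If one of these steps starts with at most $xb$ half-edges in the queue, it creates a backedge with conditional probability at most $xb/(n-J)\le2x/m$, for large $n$. The number $\beta$ of backedges created in these steps therefore satisfies
\[
\P(\beta>y)\le\P(Q^*>xb)+2x(K+1)/y,
\]
and so it is tight. Vertex $v_{\fl{Km}}$ is discovered by step $Km+\beta$, and the half-edges then in the queue are paired within $Q^*$ further steps, provided that $\beta+Q^*\le m$. This event has probability tending to one, and on it $B(\fl{Km})\le2\beta$.
\end{proof}

\subsection{The start of a large outbreak}

Fix integers $K,L\ge1$. For $1\le k\le Km$, let $\mathcal E_k$ be the event that the sequence
\begin{equation}\label{eqn:restart}
Q(k)+S(j)-S(k),\qquad k\le j\le Km,
\end{equation}
enters $[b/K,\infty)$ without having visited $0$. Define
\[
V_n(K,L)=\frac1a\sum_{1\le k\le Km}\frac{\one_{\mathcal E_k}}{Q(k)}\,\one_{\{Q(k)\le b/L\}}.
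\]

\begin{prop}\label{prop:key}
If $V_n(K,L)\weakarrow V$ in $[0,\infty]$ along a subsequence, then
\[
\E[V]\le K\int_0^K\P\big(\tilde R(t)\le1/L\big)\,dt.
\]
For fixed $K$, this bound tends to $0$ as $L\to\infty$.
\end{prop}

\begin{proof}
The variable $V_n(K,L)$ depends only on the path of $S$ on $[0,Km]$. By Lemma \ref{lem:super} we may therefore replace $S$ by $S^\circ$ throughout. The sequence \eqref{eqn:restart} starts at $Q(k)>0$ and has integer steps that are at least $-1$. When stopped at $0$, it is a non-negative supermartingale, and the maximal inequality gives
\[
\P\big(\mathcal E_k\mid S(1),\dots,S(k)\big)\le KQ(k)/b.
\]
Since $ab=m$, it follows that
\[
\E[V_n(K,L)]\le\frac Km\sum_{1\le k\le Km}\P\big(Q(k)\le b/L\big).
\]
We have $b^{-1}Q(\fl{mt})\weakarrow\tilde R(t)$ for all but countably many $t$. The portmanteau theorem and Fatou's lemma now give the bound on $\E[V]$. It tends to $0$ because the zero set of $\tilde R$ is null.
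\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It is enough to show that every subsequence has a further subsequence along which the theorem holds. Choose the further subsequence so that $b^{-1}S(\fl{m\,\cdot})$, all the $B(\fl{Km})$ and all the $V_n(K,L)$ converge jointly in law. By Skorokhod's representation theorem we may assume that they converge almost surely. We place the explored graphs on the same space by sampling them from their conditional laws.

The limits $V(K,L)$ of $V_n(K,L)$ are non-increasing in $L$. So Lemma \ref{lem:back} and Proposition \ref{prop:key} show that almost surely, for every $K$,
\begin{equation}\label{eqn:as}
B_K:=\sup_nB(\fl{Km})<\infty,\qquad\lim_{L\to\infty}V(K,L)=0.
\end{equation}
By \eqref{eqn:count} and \eqref{eqn:sandwich}, almost surely,
\begin{equation}\label{eqn:walks}
b^{-1}Q(\fl{m\,\cdot})\to\tilde R,\qquad b^{-1}Y(\fl{m\,\cdot})\to\tilde R,\qquad 2b^{-1}N(\fl{m\,\cdot})\to-\tilde I.
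\end{equation}
Fix an outcome for which \eqref{eqn:as}, \eqref{eqn:walks} and Lemma \ref{lem:paths} hold. Fix $i$ and write $(\ell,r)=(\ell_i,r_i)$. Let $\hat G_n^i$ be the component containing $v_{\fl{m(\ell+r)/2}}$, and let $(\sigma_n,\tau_n]$ be its block. We check the assumptions of Theorem \ref{thm:general} for this component. Assumption (1) is part of \eqref{eqn:walks}.

\smallskip
\emph{Assumption (2).} Let $\eps>0$. By regularity and Proposition \ref{prop:EK}(a), $Y$ has no zero in $[m(\ell+\eps),m(r-\eps)]$ for large $n$. Hence $\limsup\sigma_n/m\le\ell$ and $\liminf\tau_n/m\ge r$. On the other hand, $N$ is constant on $(\sigma_n,\tau_n]$, while $\tilde I$ is not constant on any interval strictly containing $[\ell,r]$. By the last limit in \eqref{eqn:walks}, we get $\sigma_n/m\to\ell$ and $\tau_n/m\to r$.

\smallskip
\emph{Assumption (3).} Choose a continuity point $t\in(\ell,r)$ of $\tilde R$ and an integer $K>r$ with $\tilde R(t)>1/K$. For large $n$ and $\sigma_n<k\le j\le mt$, \eqref{eqn:sandwich} gives
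\[
Q(k)+S(j)-S(k)\ge2+S(j)-S(\sigma_n)\ge Y(j)\ge1,
\]
and moreover $Y(\fl{mt})\ge b/K$. So $\mathcal E_k$ occurs for every such $k$. For these $k$, \eqref{eqn:sandwich} also gives $Q(k)\le(B_K+3)Y(k)$.

Now fix $L$. Since $\tilde R$ is continuous and zero at $\ell$, there is an $s\in(\ell,t)$ such that, for large $n$, we have $Q(k)\le b/L$ whenever $\sigma_n<k\le ms$. Therefore
\[
\limsup_{n\to\infty}\frac1a\sum_{\sigma_n<k\le ms}\frac1{Y(k)}\le(B_K+3)\,V(K,L).
\]
By \eqref{eqn:as} the right side tends to $0$ as $L\to\infty$, which proves (3).

Theorem \ref{thm:general} now shows that almost surely, for every $i$, the solution $Z_i$ exists and is unique, and the rescaled profile of $\hat G_n^i$ converges to it.

\smallskip
\emph{Ranking the components.} It remains to show that $\P(\hat G_n^i=G_n^i)\to1$. Almost surely, $\hat G_n^1,\dots,\hat G_n^i$ are distinct for large $n$, and $m^{-1}\#\hat G_n^j\to\zeta_j$ for each $j$. Hence $\liminf m^{-1}\#G_n^i\ge\zeta_i$. Put $x_n=\arctan(m^{-1}\#G_n^i)$ and $x=\arctan\zeta_i$. Theorem \ref{thm:joseph}(2) and bounded convergence give
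\[
\E|x_n-x|=\E[x_n]-\E[x]+2\E[(x-x_n)_+]\longrightarrow0.
\]
So $m^{-1}\#G_n^i\to\zeta_i$ in probability for each $i$. As the $\zeta_j$ are strictly decreasing, with probability tending to one $\hat G_n^i$ is larger than $G_n^{i+1}$ and, if $i>1$, smaller than $G_n^{i-1}$. It is then equal to $G_n^i$.

Thus, on our probability space, $b^{-1}Z_{n,i}(\fl{a\,\cdot})\to Z_i$ in probability for each $i$. This proves the theorem, and the convergence holds jointly with $b^{-1}S(\fl{m\,\cdot})\weakarrow\tilde X$.\qed

\section{Discussion}

The power law in \eqref{eqn:nu} entered only through Theorem \ref{thm:joseph} and Lemma \ref{lem:paths}. The exclusion of a delay used the criticality condition, which makes the walk a supermartingale, and the fact that $\tilde R$ spends no time at zero. We needed no estimate on how fast an excursion leaves zero. The almost sure finiteness of $\int_{0+}du/\tilde e_i(u)$ is a consequence of the proof.

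Clancy goes on to identify the height profile of the continuum stable graph \cite[Theorem 2]{Clancy}. That further result concerns the limiting metric spaces of \cite{CKG} themselves, and we do not revisit it here.

\appendix
\section{Conditioning on simplicity}

We show that Theorem \ref{thm:main} also holds conditionally on the event $\mathcal S_n$ that $M_n(\nu)$ is simple. As in \cite[Section 7]{Joseph} and \cite[Section 7]{DHLS}, the reason is that the large components are explored before any loop or multiple edge is met.

We use the following result of Janson \cite{Janson}; see also \cite[Theorem 7.12]{Hofstad}. Suppose that the empirical laws of deterministic degree sequences converge to $\nu$, together with their first two moments. Then the configuration model is simple with probability tending to $p=e^{-\theta/2-\theta^2/4}$, where $\theta=\E[\xi(\xi-1)]/\E[\xi]$. Here $\theta=1$.

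Fix $K$, and let $\Gamma$ be the union of the components that meet $v_1,\dots,v_{\fl{Km}}$. Since $\#\Gamma\le Km+\#G_n^1$, the ratio $\#\Gamma/m$ is tight.

We claim that $\Gamma$ is simple with probability tending to one. Fix $K'$ and put $\eps_v=\min(1,2K'd_v/b)$. Condition on the degrees and on the presence of a specified loop, or a specified pair of parallel edges, with endpoints $u$ and $v$. The other half-edges are still paired uniformly. Until $u$ or $v$ is found, each of the first $K'm$ discoveries finds one of them with probability at most $2(d_u+d_v)/n$, for large $n$. So one of them is among the first $K'm$ vertices with probability at most $\eps_u+\eps_v$.

Given the degrees, the expected number of loops at $v$ is $O(d_v^2/n)$, and the expected number of parallel pairs between $u$ and $v$ is $O(d_u^2d_v^2/n^2)$. The expected number of loops and parallel pairs that touch the first $K'm$ vertices is therefore at most a constant times
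\[
\Big(1+\frac1n\sum_ud_u^2\Big)\cdot\frac1n\sum_vd_v^2\eps_v.
\]
As $\E[\xi^2]<\infty$, the first factor is tight and the second tends to $0$ in mean. Since $K'$ is arbitrary, the claim follows.

Let $\mathcal F$ be generated by the degrees and the exploration of $\Gamma$. Given $\mathcal F$, the rest of the graph is a configuration model on the remaining degrees. By uniform integrability, removing $o(n)$ vertices changes neither the limiting degree law nor its first two moments. Hence $\P(\mathcal S_n\mid\mathcal F)\to p$ in probability. The path of $S$ on $[0,Km]$ is $\mathcal F$-measurable and $K$ is arbitrary, so $b^{-1}S(\fl{m\,\cdot})\weakarrow\tilde X$ also conditionally on $\mathcal S_n$.

Finally, write $(Z_i;i\ge1)=\Phi(\tilde X)$, where $\Phi$ is measurable. Without conditioning, the rescaled walk and profiles converge jointly to $(\tilde X,\Phi(\tilde X))$. Since $\P(\mathcal S_n)\to p>0$, their conditional laws are tight, and every subsequential limit is dominated by $p^{-1}$ times the law of $(\tilde X,\Phi(\tilde X))$. Such a limit is carried by the graph of $\Phi$, and its first marginal is the law of $\tilde X$. It is therefore the law of $(\tilde X,\Phi(\tilde X))$.\qed

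\end{document}
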